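\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Necessary and sufficient conditions for the asymptotic equivalence of nonparametric regression and white noise}
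\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine Le Cam's deficiency between two Gaussian shift experiments up to absolute constants when the parameter ranges over an arbitrary ellipsoid, and up to a logarithm of the deficiency on every ball of type~2. On these sets no Markov kernel is essentially better than a linear one. This yields necessary and sufficient conditions for regression with an arbitrary deterministic design to be asymptotically equivalent to white noise. For H\"older classes, in any dimension, the condition is that an explicit discrepancy of the design tends to zero. We also show that for single-index models of smoothness $s<d/2$ equivalence fails under every design, deterministic or random.
\end{abstract}

{\small\noindent{\it Key words and phrases:} Le Cam deficiency, Gaussian shift, linear randomisation, discrepancy, type 2, Kolmogorov width.}

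\section{Introduction}

Gaussian white noise is routinely used as a substitute for regression data. The theorem of Brown and Low (1996) justifies this for regularly spaced points on an interval and smoothness above $1/2$. Given some other design and some other function class, one would like to know whether the substitution is still legitimate. The existing theory answers by constructing a transformation of the data. If no construction is found, it is hard to tell whether equivalence fails, because the Le Cam distance is an infimum over all Markov kernels.

We show that for a wide range of parameter sets this infimum can be computed. Our starting point is the framework of Rei\ss\ (2008), who bounds the error of a linear transformation by a bias term plus a Hilbert--Schmidt norm and obtains equivalence for equidistant and for uniform random designs on $[0,1]^d$ when $s>d/2$. We prove that the best bound of this form is also a lower bound. Sufficient conditions in other settings are due to Brown et al.\ (2002), Rohde (2004), Carter (2006), Meister (2011) and Schmidt-Hieber (2014), and recently to Kroll (2025) for spheres and Jirak, Meister and Rohde (2026) for additive models. Lower bounds have been obtained from decision problems tailored to a particular model, see Efromovich and Samarov (1996), Brown and Zhang (1998) and Ray and Schmidt-Hieber (2018). General results exist when the parameter ranges over a whole Euclidean space: Hansen and Torgersen (1974) order linear normal experiments, and Swensen (1980) computes their deficiencies. In that case the experiments are translation invariant, which is no longer true on a smoothness class. To our knowledge, no condition on a general design was known to be both necessary and sufficient for equivalence on a Sobolev or H\"older class, even for $d=1$.

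Section~\ref{SecGauss} contains the main result, which compares two arbitrary Gaussian shifts on an ellipsoid or, more generally, on a ball of type~2. An example shows that linear kernels are not optimal on all convex sets. Section~\ref{SecDesign} treats deterministic designs. For Sobolev classes the Le Cam distance is determined by the deviation of the empirical norm from the $L^2$-norm. For H\"older classes it is determined, up to a logarithm, by a multiscale discrepancy of the design points. In Section~\ref{SecGeneral} we drop convexity and allow random designs. There we obtain necessary conditions only, but they show that nonlinear dimension reduction, as in single-index models, need not lower the threshold $d/2$.

\section{Gaussian shift experiments}\label{SecGauss}

\subsection{General theory}

Hilbert space norms are written $\abs{\cdot}$. For operators, $\norm{\cdot}$ is the operator norm and $\norm{\cdot}_{HS}$ the Hilbert--Schmidt norm. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. In this section all constants are absolute.

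\begin{definition}
Let $\Theta$ be a subset of a real vector space $V$ and let $A$ be a linear map from $V$ into a separable Hilbert space. The Gaussian shift experiment $(P^A_\theta)_{\theta\in\Theta}$ consists in observing $X=A\theta+\xi$ with Gaussian white noise $\xi$. For a second such map $B$ the deficiency is
\[
\delta_\Theta(A,B):=\inf_K\sup_{\theta\in\Theta}\norm{KP^A_\theta-P^B_\theta}_{TV},
\]
where $K$ runs through all Markov kernels and the total variation distance takes values in $[0,1]$. The Le Cam distance $\Delta$ is the larger of the two deficiencies.
\end{definition}

We use some standard facts, see Torgersen (1991). Deficiencies satisfy the triangle inequality and do not increase when the same independent experiment is adjoined on both sides. For $V=\R^N$ the experiment is determined, up to equivalence, by its information matrix $A^*A$, and the information matrices of independent observations add up. Finally, $\norm{P_\theta^A-P_{-\theta}^A}_{TV}=2\Phi(\abs{A\theta})-1$ gives the two-point bound
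\begin{equation}\label{EqTwoPoint}
\Phi(\abs{B\theta})-\Phi(\abs{A\theta})\le\delta_\Theta(A,B)\qquad\text{if }\pm\theta\in\Theta.
\end{equation}

The error of the best linear transformation is measured by
\begin{equation}\label{EqRho}
\rho:=\inf\Big\{\sup_{\theta\in\Theta}\abs{B\theta-(U+H)A\theta}+\norm{H}_{HS}\;\Big|\;\norm{U}\le1,\ H\text{ Hilbert--Schmidt}\Big\}.
\end{equation}
This quantity has a dual form, which involves only the two seminorms $\abs{A\theta}$ and $\abs{B\theta}$.

\begin{definition}\label{DefAdm}
Identify a finite family $\theta_1,\dots,\theta_N\in V$ with the map $Lz:=\sum_iz_i\theta_i$ on $\R^N$. The family is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\theta_i=\sum_kc_{ik}\sqrt{p_k}\,\vartheta_k$ for finitely many $\vartheta_k\in\Theta$, a probability vector $(p_k)$ and a matrix $(c_{ik})$ of operator norm at most one;
\item[(ii)] $\norm{AL}\le1$ and $\norm{BL}\le1$.
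\end{enumerate}
With the supremum taken over all admissible families, put
\[
\rho_*^2:=\sup\sum_{i}\big(\abs{B\theta_i}-\abs{A\theta_i}\big)_+^2.
\]
\end{definition}

Admissibility is preserved under orthogonal changes of basis in $\R^N$ and under passing to subfamilies. For every linear map $\Lambda$ into a Hilbert space, (i) implies
\begin{equation}\label{EqDom}
\sum_i\abs{\Lambda\theta_i}^2\le\sup_{\theta\in\Theta}\abs{\Lambda\theta}^2.
\end{equation}

\begin{proposition}\label{PropDual}
For every $\Theta$ we have $\delta_\Theta(A,B)\lesssim\rho$, $\rho_*\le\rho$ and $1\wedge\rho\le4\rho_*$.
\end{proposition}

\begin{proof}
Let $\norm U\le 1$ and $\norm{H}_{HS}\le1$, and let $\zeta$ be an independent white noise. Then $(U+H)X+(\Id-UU^*)^{1/2}\zeta$ is Gaussian with mean $(U+H)A\theta$ and covariance $\Id+\Gamma$, where $\norm{\Gamma}_{HS}\le3\norm{H}_{HS}$. The first claim follows from the bound $\norm{N(\mu,\Id+\Gamma)-N(0,\Id)}_{TV}\lesssim\abs\mu+\norm\Gamma_{HS}$, as in Rei\ss\ (2008, Section~3). The second follows from \eqref{EqDom}, (ii) and
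\[
(\abs{B\theta_i}-\abs{A\theta_i})_+\le\abs{(B-UA)\theta_i}\le\abs{B\theta_i-(U+H)A\theta_i}+\abs{HA\theta_i}.
\]

For the third we may assume $\rho_*<1/2$. If $L$ satisfies (i) and $\norm{AL}\le1$, then $L/2$ is admissible. Otherwise there would be a $z$ with $\abs z\le1/2$ and $\abs{BLz}=1$, and the single vector $Lz$ would give $\rho_*\ge1/2$.

Fix $\vartheta_1,\dots,\vartheta_N\in\Theta$ and a probability vector $(p_k)$, and put $L_0z:=\sum_kz_k\sqrt{p_k}\vartheta_k$. Choose an orthonormal basis $(v_i)$ of $\R^N$ for which the vectors $AL_0v_i$ are orthogonal, with lengths $a_i$. Define $Lv_i:=L_0v_i/(1\vee a_i)$. Then $L/2$ is admissible, so Lemma~\ref{LemBasis} below provides a contraction $U$ with $\norm{(B-UA)L}_{HS}\le2\rho_*$. Set
\[
H:=\sum_{i:\,a_i>1}\scapro{\cdot}{ALv_i}\,(B-UA)Lv_i.
\]
The vector $(B-(U+H)A)L_0v_i$ vanishes if $a_i>1$ and equals $(B-UA)Lv_i$ otherwise. Hence
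\[
\sum_kp_k\abs{B\vartheta_k-(U+H)A\vartheta_k}^2+\norm H_{HS}^2=\norm{(B-UA)L}_{HS}^2\le4\rho_*^2.
\]
The left-hand side is convex in $(U,H)$ and linear in $(p_k)$. By the minimax theorem, for every $c>2\rho_*$ the sets
\[
\{(U,H)\mid\norm U\le1,\ \norm H_{HS}\le c,\ \abs{B\vartheta-(U+H)A\vartheta}\le c\},\qquad\vartheta\in\Theta,
\]
have the finite intersection property. They are compact in the weak operator topology, so they have a common point and $\rho\le2c$.
\end{proof}

\subsection{The main result}

A seminorm $\norm\cdot$ on $V$ has type 2 with constant $\tau\ge1$ if $E\norm{\sum_kg_k\theta_k}^2\le\tau^2\sum_k\norm{\theta_k}^2$ for all finite families $(\theta_k)$ and independent standard normal $g_k$. Hilbert seminorms have $\tau=1$. The Sobolev spaces $W^s_p$ and the Besov spaces $B^s_{p,q}$ have type 2 for $2\le p,q<\infty$.

\begin{theorem}\label{ThmMain}
Let $\Theta=\{\theta\in V\mid\norm\theta\le1\}$ for a seminorm $\norm\cdot$, let $A,B$ be arbitrary and put $\delta:=\delta_\Theta(A,B)$.
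\begin{enumerate}
\item[(a)] If the seminorm has type 2 with constant $\tau$, then
\[
\delta\lesssim1\wedge\rho\lesssim\tau\,\delta\log(e/\delta).
\]
\item[(b)] If it is a Hilbert seminorm, then
\[
\delta\sim1\wedge\rho\sim1\wedge\rho_*.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The dimension is arbitrary, and $A$ and $B$ need not be related to each other or to the axes of $\Theta$. Thus, whenever two sequences of Gaussian shifts are asymptotically equivalent on balls with bounded type 2 constants, the equivalence is realised by linear maps and added Gaussian noise. Pilot estimators and localisation are never needed. In estimation, the corresponding fact is that linear estimators are nearly minimax on quadratically convex sets (Donoho, Liu and MacGibbon 1990).
\end{remark}

The idea of the proof is the following. Suppose that a kernel turns $X$ into $Y$, whose law is close to $N(B\theta,\Id)$. The bias $E_\theta Y-B\theta$ should then be small. Its derivative is $U(\theta)A-B$, where $U(\theta)$ is the cross-covariance of $Y$ and $X$, which is nearly a contraction. Averaging the derivative over a smooth prior and integrating by parts produces a single contraction $U$ for which $UA-B$ is small in Hilbert--Schmidt norm. The difficulty is that total variation gives no control of moments, and that truncating $Y$ would introduce the dimension. Proposition~\ref{PropKey} below overcomes this by truncating the likelihood ratio instead.

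\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Proposition~\ref{PropDual} it suffices to bound $\rho_*$. We may assume $\delta<1/20$ and, replacing $\delta$ by an arbitrarily close upper bound, $\delta>0$. Fix an admissible family $(\theta_i)$ with map $L$ and write $\alpha_i:=\abs{A\theta_i}$, $\beta_i:=\abs{B\theta_i}$.

\medskip\noindent{\bf Part (a).}
By (i) and the Cauchy--Schwarz inequality, $\norm{Lz}\le\abs z$, so $z\mapsto\norm{Lz}$ is 1-Lipschitz. For $g\sim N(0,\Id)$ the coefficients $\sum_ic_{ik}g_i$ have covariance at most $\Id$. Jensen's inequality and type 2 therefore give $E\norm{Lg}^2\le\tau^2$. Consider the probability density
\begin{equation}\label{EqPrior}
\lambda(z)\propto\big(1\wedge(2-2\norm{Lz})_+\big)^2\exp(-8\tau^2\abs z^2).
\end{equation}
It vanishes unless $Lz\in\Theta$. Under $N(0,(4\tau)^{-2}\Id)$ the cut-off factor equals one with probability at least $3/4$, and its square root is 2-Lipschitz. Hence $\int(\partial_v\lambda)^2/\lambda\le\frac43(32+32\tau^2)$ for every unit vector $v$. Proposition~\ref{PropKey}, applied to $AL$ and $BL$, yields
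\[
\Big(\sum_i(\beta_i-\alpha_i)_+^2\Big)^{1/2}\lesssim\tau\,\delta\log(e/\delta).
\]

\medskip\noindent{\bf Part (b).}
We remove the logarithm by amplifying the difference between the experiments until the deficiency bound is of constant order.

First rotate the family into a maximising basis of Lemma~\ref{LemBasis} for $AL$ and $BL$, and discard the indices with $\beta_i\le\alpha_i$. This does not decrease $\sum_i(\beta_i-\alpha_i)_+^2$. Since $\Phi'\ge1/5$ on $[0,1]$, the bound \eqref{EqTwoPoint} for $\theta_i/(\norm{\theta_i}\vee\beta_i)$ shows
\[
\beta_i-\alpha_i\le5\delta\,(\norm{\theta_i}\vee\beta_i).
\]
By \eqref{EqDom} we have $\sum_i\norm{\theta_i}^2\le1$. The indices with $\beta_i\le\norm{\theta_i}$ thus contribute at most $25\delta^2$, and we discard them too. For the remaining family, still denoted by $L$, put $S:=\diag(1-\alpha_i/\beta_i)$. Then $0\le S\le5\delta\Id$, and by \eqref{EqStructure} the information matrices $I_A,I_B\le\Id$ of $AL$ and $BL$ satisfy
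\[
M:=I_B-I_A=SI_B+I_BS-SI_BS.
\]

Let $k:=\lfloor1/(20\delta)\rfloor\ge1$, so that $k\norm S\le1/4$, and let $\Gamma:=I_B+k^2SI_BS$. For $0\le j<k$,
\[
\Gamma+jM=(\Id+jS)I_B(\Id+jS)+(k^2-j^2-j)SI_BS\ge0.
\]
Put $I_j:=\Gamma+jM+I_A$ for $0\le j\le k$. The pair $(I_j,I_{j+1})$ arises from $(I_A,I_B)$ by adjoining an independent experiment with information $\Gamma+jM$. On $\{z\mid Lz\in\Theta\}$ the deficiency from $I_j$ to $I_{j+1}$ is therefore at most $\delta$, and that from $I_0$ to $I_k$ is at most $k\delta\le1/20$. As $I_0,I_k\le4\Id$, Proposition~\ref{PropKey} with the prior \eqref{EqPrior} gives
\[
\sum_i\big((I_k)_{ii}^{1/2}-(I_0)_{ii}^{1/2}\big)^2\lesssim1.
\]
Here $(I_k)_{ii}-(I_0)_{ii}=k(\beta_i^2-\alpha_i^2)$ and $(I_0)_{ii}\le(I_k)_{ii}\le4\beta_i^2$. The difference of the square roots is thus at least $k(\beta_i-\alpha_i)/4$, whence $\sum_i(\beta_i-\alpha_i)^2\lesssim k^{-2}\lesssim\delta^2$.
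\end{proof}

\begin{example}
Some assumption on $\Theta$ beyond convexity and symmetry is needed. Let $\Theta$ be the $\ell^1$-ball of radius $\sqrt N$ in $\R^N$, and let $A=\Id$ and $B=(1+t)\Id$ with $t=N^{-1/2}$. The halved unit vectors form an admissible family, so $\rho\ge1/2$. On the other hand, split $X$ into independent $X_1,X_2\sim N(\theta/\sqrt2,\Id)$. Soft thresholding at a level of order $\sqrt{\log N}$ estimates $\theta$ with $E\abs{\hat\theta-\theta}^2\lesssim(N\log N)^{1/2}$ on $\Theta$. Following the two-step scheme of Nussbaum (1996), put $Y_2:=X_2+t\hat\theta(X_1)/\sqrt2$ and then $Y_1:=X_1+t\hat\theta(Y_2)/\sqrt2$, with the estimator scaled appropriately in each step. The output $(Y_1+Y_2)/\sqrt2$ shows $\delta\lesssim(N^{-1}\log N)^{1/4}\to0$. We do not know a formula for the deficiency that covers all convex sets.
\end{example}

\subsection{Technical results}

The minimum in the first lemma is a squared Wasserstein distance to a projection in the convex order. Alfonsi and Jourdain (2025) give a closely related diagonal formula for such projections of Gaussian laws. We include a direct proof.

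\begin{lemma}\label{LemBasis}
For linear maps $A,B$ from $\R^N$ into Hilbert spaces,
\[
\min_{\norm U\le1}\norm{B-UA}_{HS}^2=\max\sum_i(\abs{Be_i}-\abs{Ae_i})_+^2,
\]
where the maximum is over all orthonormal bases $(e_i)$. In a maximising basis, with $\alpha_i=\abs{Ae_i}$ and $\beta_i=\abs{Be_i}$,
\begin{equation}\label{EqStructure}
\scapro{Ae_i}{Ae_j}=\frac{\alpha_i\alpha_j}{\beta_i\beta_j}\scapro{Be_i}{Be_j}\qquad\text{whenever }\alpha_i<\beta_i,\ \alpha_j<\beta_j.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from $\abs{Be_i-UAe_i}\ge(\beta_i-\alpha_i)_+$. For the converse we may take $A,B$ to be $N\times N$ matrices and, by continuity, $A$ to be invertible. The convex constraint $U^\top U\le\Id$ is strictly feasible. By Lagrange duality there is a $\Gamma\ge0$ such that the left-hand side is the minimum over all matrices $U$ of
\[
\norm{B-UA}_{HS}^2+\tr\Gamma(U^\top U-\Id)=\sum_i\Big(\abs{Be_i-UAe_i}^2+d_i(\abs{UAe_i}^2-\alpha_i^2)\Big).
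\]
Here we have diagonalised $A^{-1}\Gamma A^{-\top}=\sum_id_ie_ie_i^\top$ with $d_i\ge0$. Taking for $UAe_i$ the projection of $Be_i$ onto the centred ball of radius $\alpha_i$ proves $\le$.

For an optimal $U$ and an optimal basis, equality holds in each term. If $\alpha_i<\beta_i$, this forces $UAe_i=(\alpha_i/\beta_i)Be_i$. Then $\abs{UAe_i}=\abs{Ae_i}$, hence $U^*UAe_i=Ae_i$, and \eqref{EqStructure} follows.
\end{proof}

The next result converts an arbitrary kernel into a linear one. It combines the integration by parts behind the van Trees inequality (Gill and Levit 1995) with a form of the level-one and level-two inequalities (O'Donnell 2014). Averaging a kernel over the parameter is classical for translation experiments (Torgersen 1972).

\begin{proposition}\label{PropKey}
Let $A,B$ be linear maps on $\R^N$ with $\norm A,\norm B\le\kappa$. Let $\lambda$ be a probability density on $\R^N$ with $\sqrt\lambda\in H^1(\R^N)$ and $\int\nabla\lambda\nabla\lambda^\top/\lambda\le\kappa^2\Id$. If $\delta_{\{\lambda>0\}}(A,B)\le\delta<1/4$, then for every orthonormal basis $(e_i)$
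\[
\Big(\sum_i(\abs{Be_i}-\abs{Ae_i})_+^2\Big)^{1/2}\le\min_{\norm U\le1}\norm{B-UA}_{HS}\lesssim\kappa\,\delta\log(e/\delta).
\]
\end{proposition}

\begin{proof}
By sufficiency, both observations may be taken in $\R^N$. After an arbitrarily small increase of $\delta$, there is a kernel with error at most $\delta$ on $\{\lambda>0\}$ that has a bounded positive density $k(x,y)$. Indeed, adding independent $N(0,t\Id)$ noise to the output increases the error by $o(1)$ as $t\to0$, uniformly in the parameter. Put $\bar\delta:=\delta\log(e/\delta)$.

\medskip\noindent{\bf A dimension-free estimate.}
If $\zeta\sim N(0,\Id)$ and $G$ is a random variable with $\abs G\le2$ and $E\abs G\le4\delta$, then
\begin{equation}\label{EqLevel}
\abs{E[G\zeta]}+\norm{E[G(\zeta\zeta^\top-\Id)]}_{HS}\lesssim\bar\delta.
\end{equation}
To see this, let $W=\scapro a\zeta$ with $\abs a=1$, or $W=\zeta^\top D\zeta-\tr D$ with $\norm D_{HS}=1$. In both cases $P(\abs W>t)\le Ce^{-ct}$ with absolute constants. Now use $E\abs{GW}\le4\delta t+2E[\abs W\one_{\{\abs W>t\}}]$ with $t$ a large multiple of $\log(e/\delta)$.

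\medskip\noindent{\bf The truncated bias.}
Let $\gamma$ be the standard Gaussian density. The density of the output $Y$ relative to the target law is
\[
r=r(z,y):=\frac{\int k(x,y)\gamma(x-Az)\,dx}{\gamma(y-Bz)}.
\]
For fixed $z$ write $\xi:=X-Az$ and $\eta:=Y-Bz$. Let $E$ refer to the joint law of $(X,Y)$ produced by the kernel, and let $E_0$ refer to $\eta\sim N(0,\Id)$. Choose $\psi\in C^1[0,\infty)$ with $\psi(t)=t-1$ on $[0,2]$, $0\le\psi'\le1$ and $\psi'=0$ on $[3,\infty)$. Put $\chi:=\psi'(r)$ and
\[
u(z):=E_0[\psi(r)\eta]=\int\psi(r(z,y))\,(y-Bz)\,\gamma(y-Bz)\,dy.
\]
Since $\nabla_z\log r=A^\top E[\xi\mid Y=y]-B^\top\eta$, the Jacobian of $u$ is
\begin{equation}\label{EqJac}
Du=E[\chi\eta\xi^\top]A-E[\chi\eta\eta^\top]B+E_0[\psi(r)(\eta\eta^\top-\Id)]B.
\end{equation}
Because $\abs\psi\le2$ and $\chi r\le3$, the $z$-derivative of the integrand is bounded in $L^1(dy)$ uniformly in $z$. By Fubini's theorem, $u$ is thus bounded and Lipschitz, and \eqref{EqJac} holds for almost all $z$.

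Let $\lambda(z)>0$. Then $E_0\abs{r-1}\le2\delta$ and
\[
E[1-\chi]\le E_0[r\one_{\{r>2\}}]\le2E_0[(r-1)_+]\le2\delta.
\]
In particular $m:=E\chi\in[1/2,1]$. Estimate \eqref{EqLevel} applies to $G=\psi(r)$ and $G=\chi r-1$ under $E_0$ with $\zeta=\eta$, and to $G=\chi-1$ under $E$ with $\zeta=\xi$. The first choice gives $\abs{u(z)}\lesssim\bar\delta$ and bounds the Hilbert--Schmidt norm of the last term in \eqref{EqJac} by $C\kappa\bar\delta$. For $\Sigma_\eta:=E[\chi\eta\eta^\top]$ and $\Sigma_\xi:=E[\chi\xi\xi^\top]$ the other two give
\[
\norm{\Sigma_\eta-m\Id}_{HS}+\norm{\Sigma_\xi-m\Id}_{HS}\lesssim\bar\delta.
\]
As $m\ge1/2$, the same bound holds for $\Sigma_\eta^{1/2}-\sqrt m\Id$ and $\Sigma_\xi^{1/2}-\sqrt m\Id$. By the Cauchy--Schwarz inequality, $E[\chi\eta\xi^\top]=\Sigma_\eta^{1/2}U(z)\Sigma_\xi^{1/2}$ with a contraction $U(z)$, measurable in $z$. Since $\Sigma_\xi\le\Id$, we arrive at
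\[
\norm{Du(z)-m(z)(U(z)A-B)}_{HS}\lesssim\kappa\bar\delta.
\]

\medskip\noindent{\bf Averaging.}
Integration by parts and the Cauchy--Schwarz inequality, applied to each component of $u$, yield
\[
\Big\lVert\int Du\,\lambda\Big\rVert_{HS}^2=\sum_i\Big\lvert\int u_i\nabla\lambda\Big\rvert^2\le\kappa^2\int\abs u^2\lambda\lesssim\kappa^2\bar\delta^2.
\]
The contraction $U:=\int m(z)U(z)\lambda(z)\,dz\big/\int m\lambda$ therefore satisfies $\norm{B-UA}_{HS}\lesssim\kappa\bar\delta$.
\end{proof}

\section{Deterministic design}\label{SecDesign}

\subsection{Sobolev and Besov classes}

\begin{definition}
Let $\F$ be a class of square-integrable functions on a probability space for which $L^2$ is separable. The regression experiment $\E_n$ with design points $x_1,\dots,x_n$ and the white noise experiment $\G_n$ consist in observing, for $f\in\F$,
\[
Y_i=f(x_i)+\sigma\xi_i,\quad i=1,\dots,n,\qquad\text{and}\qquad Y=f+\eps W,\quad\eps:=\sigma/\sqrt n,
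\]
respectively. Here the $\xi_i$ are independent standard normal and $W$ is white noise on $L^2$. We write $P_n$ for the empirical measure of the design and $\norm f_n^2:=\int f^2dP_n$.
\end{definition}

These are Gaussian shifts with $\abs{Af}=\norm f_n/\eps$ and $\abs{Bf}=\norm f_{L^2}/\eps$. Condition (ii) of Definition~\ref{DefAdm} becomes
\begin{equation}\label{EqBessel}
\Big\lVert\sum_iz_if_i\Big\rVert_n\vee\Big\lVert\sum_iz_if_i\Big\rVert_{L^2}\le\eps\abs z\qquad\text{for all }z.
\end{equation}
With the supremum over all admissible families, put
\[
M_n^2:=\frac n{\sigma^2}\sup\sum_i\big(\norm{f_i}_n-\norm{f_i}_{L^2}\big)^2.
\]
Applying Theorem~\ref{ThmMain} in both directions gives the following criterion, in which the design may depend on $n$ in any way.

\begin{theorem}\label{ThmSobolev}
If $\F$ is a centred ball of type 2, then $\E_n$ and $\G_n$ are asymptotically equivalent if and only if $M_n\to0$. If $\F$ is a centred ball of a Hilbert seminorm, then $\Delta(\E_n,\G_n)\sim1\wedge M_n$ with absolute constants.
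\end{theorem}

\begin{remark}
The second statement covers $L^2$-Sobolev classes with $s>d/2$ on domains and manifolds, and all balls of reproducing kernel Hilbert spaces contained in $L^2$. For a Hilbert ball of radius $R$, condition (i) can be replaced by $\sum_i\norm{f_i}^2\le R^2$ without changing $M_n$. One direction is \eqref{EqDom}. For the other, if the inequality is strict, take $p_i>\norm{f_i}^2/R^2$ and $\vartheta_i=f_i/\sqrt{p_i}$. Families with one element correspond to tests between two simple hypotheses. So the only obstruction to equivalence is that the defects of many such tests add up in squares.
\end{remark}

\subsection{H\"older classes}

H\"older spaces do not have type 2, but Proposition~\ref{PropKey} applies to them directly and leads to a geometric criterion. We work on the torus $[0,1)^d$ with Lebesgue measure and with the class
\[
\F_H(s,R):=\{f\mid\norm f_{C^s}\le R\},\qquad s>d/2,\ s\notin\N.
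\]
Assume $\eps\le R$ and fix an integer $r>s\vee d$. Constants now depend on $s$, $d$ and $r$ only.

Let $J\ge3$ be the smallest integer with $R2^{-J(s+d/2)}\le\eps$. Then $R2^{-J(s+d/2)}\sim\eps$, and $2^{-J}$ is the usual optimal bandwidth. In what follows, a \emph{cube} is a dyadic cube $Q$ of side length $\ell_Q=2^{-j}$ with level $j\ge J$. Its volume is $\abs Q$, and $cQ$ is its concentric dilate.

\begin{definition}
Put $\nu:=P_n-dx$. Let $\mathscr T_Q$ be the set of $\varphi\in C^r$ with support in $3Q$ and $\norm{\partial^\alpha\varphi}_\infty\le\ell_Q^{-\abs\alpha}$ for $\abs\alpha\le r$. The local and the total discrepancy of the design are
\[
\omega_Q:=\frac1{\abs Q}\sup_{\varphi\in\mathscr T_Q}\int\varphi\,d\nu,\qquad D_n:=\frac{R\sqrt n}\sigma\,\Big\lVert\sum_Q\ell_Q^s\,\omega_Q\one_Q\Big\rVert_{L^2}.
\]
\end{definition}

Thus $\omega_Q$ measures how far the design density, smoothed at bandwidth $\ell_Q$, deviates from one near $Q$.

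\begin{theorem}\label{ThmHoelder}
For every design, the Le Cam distance $\Delta=\Delta(\E_n,\G_n)$ on $\F_H(s,R)$ satisfies
\[
\Delta\lesssim1\wedge D_n\lesssim\Delta\log(e/\Delta).
\]
In particular, $\E_n$ and $\G_n$ are asymptotically equivalent if and only if $D_n\to0$.
\end{theorem}

The proof uses two standard devices of harmonic analysis: a paraproduct decomposition for the upper bound and principal cubes for the lower bound.

\begin{proof}
{\bf Upper bound.}
Let $(V_j)$ be a periodised Daubechies multiresolution analysis with orthonormal scaling functions $\phi_{jk}\in C^r$, and let $\Pi_j$ be the orthogonal projection onto $V_j$. For $f\in\F_H(s,R)$ the details $f_j:=(\Pi_{j+1}-\Pi_j)f$ satisfy $\norm{f_j}_\infty\lesssim R2^{-js}$ (Meyer 1992). Define $T_j:V_j\to V_j$ by $\scapro{T_jg}h_{L^2}=\int gh\,d\nu$. Let $J':=J+j_0$ with a constant $j_0$ chosen below. Telescoping $(\Pi_jf)^2$ gives
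\[
\int f^2d\nu=\scapro f{\Lambda_0f+\Lambda_1f}_{L^2},\qquad\Lambda_0:=T_{J'}\Pi_{J'},\quad\Lambda_1f:=\sum_{j\ge J'}(\Id+\Pi_j)T_{j+1}f_j.
\]
Dividing by $\norm f_n+\norm f_{L^2}$, we obtain for every $f\in C^s$
\begin{equation}\label{EqPara}
\big\lvert\norm f_n-\norm f_{L^2}\big\rvert\le\norm{\Lambda_0f}_{L^2}+\norm{\Lambda_1f}_{L^2}.
\end{equation}

The value of the $j$th summand of $\Lambda_1f$ at $x$ is a sum of boundedly many terms
\[
\scapro{f_j}{\phi_{j+1,k}}_{L^2}\cdot\int\phi_{j+1,k}\,\phi_{j+1,k'}\,d\nu\cdot\big((\Id+\Pi_j)\phi_{j+1,k'}\big)(x),
\]
in which both scaling functions are supported within distance $C2^{-j}$ of $x$. Let $Q$ be the cube of level $j-j_0$ containing $x$. For $j_0$ large enough, the product of the two scaling functions lies in $C\abs Q^{-1}\mathscr T_Q$. For $f\in\F_H(s,R)$ the three factors are therefore bounded by multiples of $R2^{-j(s+d/2)}$, $\omega_Q$ and $2^{jd/2}$. Summation over $j$ shows $\norm{\Lambda_1f}_{L^2}\lesssim\eps D_n$. The same estimate for the matrix entries of $T_{J'}$ yields
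\[
\norm{\Lambda_0}_{HS}^2\lesssim\sum_{\ell_Q=2^{-J}}\omega_Q^2=2^{J(2s+d)}\Big\lVert\sum_{\ell_Q=2^{-J}}\ell_Q^s\omega_Q\one_Q\Big\rVert_{L^2}^2\lesssim D_n^2.
\]
Now \eqref{EqPara}, \eqref{EqDom} and \eqref{EqBessel} imply $M_n\lesssim D_n$. Proposition~\ref{PropDual} holds for every parameter set, so $\Delta\lesssim D_n$.

\medskip\noindent{\bf Lower bound: removing clusters.}
We may assume $\Delta<1/8$. As $\Phi(2)-\Phi(1)>1/8$, the bound \eqref{EqTwoPoint} shows
\begin{equation}\label{EqNormComp}
\pm f\in\F,\ \norm f_{L^2}\le\eps\quad\Longrightarrow\quad\norm f_n\le2\eps.
\end{equation}
Call a cube \emph{regular} if no cube $Q'$ that strictly contains it has $\omega_{Q'}>1$. We claim that
\begin{equation}\label{EqRegular}
P_n(4Q)\lesssim\abs Q\qquad\text{for regular }Q.
\end{equation}
At level $J$, apply \eqref{EqNormComp} to a bump that equals $cR2^{-Js}$ on $4Q$ and is supported in $5Q$, with $c$ small. At finer levels the parent $\hat Q$ has $\omega_{\hat Q}\le1$. Since $4Q\subset\frac52\hat Q$, some nonnegative $\varphi\in\mathscr T_{\hat Q}$ is bounded below by a constant on $4Q$, and $\int\varphi\,dP_n\le\abs{3\hat Q}+\abs{\hat Q}$. This proves \eqref{EqRegular}.

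The cubes that are maximal among those with $\omega_Q>1$ are regular and disjoint, and their strict subcubes are exactly the irregular cubes. Let $Q$ be one of them and let $Q'$ run through its subcubes of side $2^{-k}\ell_Q$. By \eqref{EqRegular},
\[
\sum_{Q'}\abs{Q'}\omega_{Q'}\le\sum_{Q'}\big(\abs{3Q'}+P_n(3Q')\big)\lesssim\abs Q.
\]
Bounding an $\ell^2$-norm by an $\ell^1$-norm and using $\omega_Q>1$, we find
\[
\Big\lVert\sum_{Q'}\ell_{Q'}^s\omega_{Q'}\one_{Q'}\Big\rVert_{L^2}\lesssim2^{-k(s-d/2)}\ell_Q^s\abs Q^{1/2}\le2^{-k(s-d/2)}\norm{\ell_Q^s\omega_Q\one_Q}_{L^2}.
\]
This is summable in $k$, so omitting the irregular cubes changes $D_n$ by at most a constant factor. Put $a_Q:=\ell_Q^s\omega_Q$ for the regular cubes down to some finite level, $a_Q:=0$ otherwise, and $a:=\sum_Qa_Q\one_Q$. By monotone convergence it remains to prove
\begin{equation}\label{EqGoal}
R\,\norm a_{L^2}\lesssim\eps\,\Delta\log(e/\Delta).
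\end{equation}

\medskip\noindent{\bf Lower bound: grouping the cubes.}
Let $m_Q:=\abs Q^{-1}\sum_{Q'\subset Q}a_{Q'}\abs{Q'}$, where $Q'=Q$ is included. Declare the cubes of level $J$ to be principal. Recursively, if $Q$ is principal, so are the maximal $Q'\subset Q$ with $m_{Q'}>2m_Q$. This gives finitely many principal cubes $Q_i$. They are regular, because each of them contains a regular cube. Let $\mathscr S_i$ consist of the cubes for which $Q_i$ is the smallest principal cube containing them, and put $b_i:=\sum_{Q\in\mathscr S_i}a_Q\abs Q$. Since $m_Q\le2m_{Q_i}$ on $\mathscr S_i$,
\[
\norm a_{L^2}^2\le2\sum_Qa_Q\abs Qm_Q\le4\sum_im_{Q_i}b_i\le4\Big(\sum_im_{Q_i}^2\abs{Q_i}\Big)^{1/2}\Big(\sum_i\frac{b_i^2}{\abs{Q_i}}\Big)^{1/2}.
\]
The numbers $m_{Q_i}$ at least double along nested principal cubes, and $m_Q$ is at most the mean of $a$ over $Q$. Hence $\sum_im_{Q_i}^2\one_{Q_i}$ is at most $4/3$ times the squared dyadic maximal function of $a$. Doob's inequality gives $\sum_im_{Q_i}^2\abs{Q_i}\lesssim\norm a_{L^2}^2$, and thus
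\begin{equation}\label{EqCorona}
\norm a_{L^2}^2\lesssim\sum_ib_i^2/\abs{Q_i}.
\end{equation}

\medskip\noindent{\bf Lower bound: a hypercube in the class.}
Choose $\varphi_Q\in\mathscr T_Q$ with $\int\varphi_Q\,d\nu\ge\abs Q\omega_Q/2$ if $a_Q>0$, and $\varphi_Q:=0$ otherwise. The function $g_i:=\sum_{Q\in\mathscr S_i}\ell_Q^s\varphi_Q$ is supported in $3Q_i$ and bounded by $C\ell_{Q_i}^s$. Let $h_i$ be a rescaled smooth bump that equals $\ell_{Q_i}^s$ on $3Q_i$ and is supported in $4Q_i$. Then
\[
\int(h_i+g_i)^2d\nu-\int(h_i-g_i)^2d\nu=4\ell_{Q_i}^s\int g_i\,d\nu\ge2\ell_{Q_i}^sb_i.
\]
For a suitable sign, $f_i:=cR(h_i\pm g_i)$ therefore satisfies $\abs{\int f_i^2d\nu}\ge c^2R^2\ell_{Q_i}^sb_i$. By \eqref{EqRegular},
\begin{equation}\label{EqSize}
\norm{f_i}_n+\norm{f_i}_{L^2}\lesssim cR\,\ell_{Q_i}^{s+d/2},\qquad\text{so that}\qquad\big\lvert\norm{f_i}_n-\norm{f_i}_{L^2}\big\rvert\gtrsim cR\,b_i\abs{Q_i}^{-1/2}.
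\end{equation}

If all $\abs{z_i}\le1$, each cube contributes at most two bumps to $\sum_iz_if_i$. Collecting them by level gives $\sum_iz_if_i=\sum_jF_j$ with $\norm{\partial^\alpha F_j}_\infty\lesssim cR2^{j(\abs\alpha-s)}$ for $\abs\alpha\le r$. Since $s\notin\N$ and $r>s$, such a sum has $C^s$-norm at most $CcR$. It therefore lies in $\F_H(s,R)$ for small $c$. The cubes $4Q_i$ of any one level have bounded overlap. By \eqref{EqSize}, both norms in \eqref{EqBessel} are thus at most $CcR\sum_{j\ge J}2^{-j(s+d/2)}\abs z$, and \eqref{EqBessel} holds for small $c$.

Apply Proposition~\ref{PropKey}, in both directions, to the submodel $\sum_iz_if_i$ with the prior density $\prod_i\cos^2(\pi z_i/2)\one_{[-1,1]}(z_i)$. Its Fisher information is $\pi^2\Id$, so
\[
\Big(\sum_i(\norm{f_i}_n-\norm{f_i}_{L^2})^2\Big)^{1/2}\lesssim\eps\,\Delta\log(e/\Delta).
\]
Together with \eqref{EqCorona} and \eqref{EqSize}, this proves \eqref{EqGoal}.
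\end{proof}

\noindent{\bf Discussion.}
We evaluate $D_n$ in three cases, keeping $\sigma$ and $R$ fixed.

For the grid with mesh $1/m$ and $n=m^d$, Poisson summation gives $\omega_Q\lesssim(m\ell_Q)^{-r}$ when $\ell_Q\ge1/m$. At each finer level, $\sum\omega_Q\one_Q$ has $L^2$-norm at most $C(m\ell_Q)^{-d/2}$. Hence $D_n\lesssim n^{1/2-s/d}$.

For pairwise independent uniform points, a Fourier expansion of $\varphi$ on $4Q$ gives $E\omega_Q^2\lesssim(n\abs Q)^{-1}$. The realised design thus has $D_n=O_P(n^{(d-2s)/(2d+4s)})$. These are the two rates that Rei\ss\ (2008) obtains by separate constructions. The first comes from the scale of the mesh, the second from the scale of the bandwidth.

Finally, let $d=1$ and $x_i=i/n+t_n\sin(2\pi i/n)/(2\pi)$ with $0\le t_n\le1/2$. Up to errors of the same size as for the grid, $\omega_Q\lesssim t_n$ for all cubes, and $\omega_Q\gtrsim t_n$ for a fixed proportion of the cubes of level $J$. So $D_n\to0$ exactly when $t_n2^{J/2}\to0$, and equivalence holds if and only if
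\[
t_n=o\big(n^{-1/(4s+2)}\big).
\]
For $s<1$, the sufficient condition $\sum_i\abs{x_i-i/n}^{2s}\to0$ of Rei\ss\ (2008, Section~2) requires the much faster decay $t_n=o(n^{-1/(2s)})$.

\section{General classes and random design}\label{SecGeneral}

\subsection{The main result}

Outside type 2, nonlinear kernels can be better than linear ones. On neighbourhoods of radius $n^{-1/2}$, however, every kernel can still be linearised. Equivalence therefore requires good \emph{linear} approximation there, however small the class may be in the sense of entropy. We illustrate this with the single-index class on $[0,1]^d$,
\[
\F_{SI}(s,R):=\{x\mapsto g(\scapro vx)\mid v\in\R^d,\ \abs v=1,\ \norm g_{C^s(\R)}\le R\},
\]
whose metric entropy has the same order as that of a univariate H\"older ball. By a random design we mean observed points $X_1,\dots,X_n$, independent of the errors, with an arbitrary joint law that does not depend on $f$. The values $\sigma$ and $R$ are fixed.

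\begin{theorem}\label{ThmWidth}
\begin{enumerate}
\item[(a)] Suppose $t\F\subset\F$ for all $\abs t\le1$. If $\E_n$ and $\G_n$ are asymptotically equivalent for a sequence of deterministic designs, then there are $w_1,\dots,w_n\in L^2$, depending on $n$, with
\[
\sup_{f\in\F,\ \norm f_{L^2}\le\eps}\Big\lVert f-\sum_{i=1}^nf(x_i)w_i\Big\rVert_{L^2}=o(n^{-1/2}).
\]
In particular, the Kolmogorov $n$-width of $\{f\in\F\mid\norm f_{L^2}\le\eps\}$ in $L^2$ is $o(n^{-1/2})$.
\item[(b)] There is an absolute constant $c_0>0$ with the following property. For $0<s<d/2$ and every sequence of deterministic or random designs, the deficiency of $\E_n$ with respect to $\G_n$ on $\F_{SI}(s,R)$ is at least $c_0$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s>d/2$ the class $\F_{SI}(s,R)$ lies in a Sobolev ball of regularity above $d/2$, so equivalence holds on dyadic grids by Rei\ss\ (2008, Section~3). The threshold for single-index models is thus $d/2$, as for unrestricted functions. In additive models, whose structure is linear, the smoothness needed for equivalence does not grow with the dimension (Jirak, Meister and Rohde 2026). The proof of (b) uses only that the class contains $t\eps\cos(2\pi\scapro kx)$ for $\abs t\le1$ and $0<\abs k\le cn^{1/(2s)}$. With $s=1$ it therefore also applies, for every $d\ge3$, to the class of functions with bounded first Fourier moment that Barron (1993) introduced for neural networks.
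\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmWidth}]
(a) For large $n$ we have \eqref{EqNormComp}, so Proposition~\ref{PropLocal} below applies to all $f\in\F$ with $\norm f_{L^2}\le\eps$. Define $w_i$ by $\scapro{w_i}g_{L^2}=n^{-1/2}E[W(g)\xi_i]$ and take the supremum over $g$ in \eqref{EqLocal}.

(b) Let $\phi_k:=\sqrt2\cos(2\pi\scapro k\cdot)$, where $k\in\Z^d$ runs through one representative of each pair $\pm k$ with $0<\abs k\le cn^{1/(2s)}$. These are $N\sim n^{d/(2s)}$ orthonormal functions. For small $c$, the functions $f=\eps\phi_k/\sqrt2$ satisfy the assumptions of Proposition~\ref{PropLocal}. If the deficiency is below a sufficiently small absolute constant $c_0$, then \eqref{EqLocal} with $g=\phi_k$ gives
\[
E\Big[W(\phi_k)\,n^{-1/2}\sum_i\phi_k(X_i)\xi_i\Big]\ge\frac12\qquad\text{for all }k.
\]
Put $Z:=\sum_kW(\phi_k)\phi_k$ and sum over $k$:
\[
\frac N2\le n^{-1/2}\sum_iE[Z(X_i)\xi_i]\le\sqrt n\,\big(E\norm Z_\infty^2\big)^{1/2}.
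\]
The Gaussian trigonometric polynomial $Z$ has pointwise variance at most $2N$. By Bernstein's inequality, $\norm Z_\infty$ is at most twice the maximum of $\abs Z$ over a grid of polynomial size in $n$. Hence $E\norm Z_\infty^2\lesssim N\log n$, and so $N\lesssim n\log n$. For $s<d/2$ this is false when $n$ is large.
\end{proof}

\subsection{Technical results}

\begin{proposition}\label{PropLocal}
Let the design be deterministic or random, let $0\in\F$, and let the deficiency of $\E_n$ with respect to $\G_n$ be less than $\delta\le1$. Then the design and the errors can be coupled with a white noise $W$ such that, with an absolute constant,
\begin{equation}\label{EqLocal}
\Big\lvert\scapro fg_{L^2}-E\Big[W(g)\,n^{-1/2}\sum_{i=1}^nf(X_i)\xi_i\Big]\Big\rvert\lesssim\eps\,\delta\log^3(e/\delta).
\end{equation}
This holds simultaneously for all $g$ with $\norm g_{L^2}=1$ and all $f$ such that $tf\in\F$ for $\abs t\le1$, $\norm f_{L^2}\le\eps$ and $\norm f_n\le2\eps$ almost surely.
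\end{proposition}

\begin{proof}
Take a kernel with error at most $\delta$, run it under the regression function $0$, and let $\widetilde W$ be its output divided by $\eps$. A maximal coupling provides a white noise $W$ with $P(\widetilde W\ne W)\le\delta$. This construction does not depend on $f$ or $g$.

Put $S:=\sigma^{-1}\sum_if(X_i)\xi_i$. Given the design, $S$ is centred Gaussian with variance $v=\norm f_n^2/\eps^2\le4$. Let $\psi(x):=(-b)\vee(x\wedge b)$ with $b:=2\log^{1/2}(e/\delta)$, and consider
\[
G(t):=E\big[\psi(\widetilde W(g))\,e^{tS-t^2v/2}\big]-E\big[\psi(W(g))\,e^{tW(f)/\eps-t^2\norm f_{L^2}^2/(2\eps^2)}\big].
\]
For $t\in[-1,1]$, the two terms are the expectations of the same function under the output law and under the target law at the parameter $tf$. Hence $\abs{G(t)}\le2b\delta$ on $[-1,1]$. Moreover, $G$ is entire with $\abs{G(t)}\le2b\,e^{2(\operatorname{Im}t)^2}$. Its $k$th Chebyshev coefficient is therefore at most $Cb(\delta\wedge2^{-k})$ in modulus. The derivative of the $k$th Chebyshev polynomial at zero is at most $k$ in modulus, so
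\[
\big\lvert E[\psi(\widetilde W(g))S]-\eps^{-1}E[\psi(W(g))W(f)]\big\rvert=\abs{G'(0)}\lesssim b\,\delta\log^2(e/\delta).
\]
Replacing $\widetilde W$ by $W$ costs at most $2bE[\abs S\one_{\{\widetilde W\ne W\}}]\lesssim b\,\delta\log(e/\delta)$, since $S$ is sub-Gaussian. Removing the truncation costs $O(\delta)$ by the Cauchy--Schwarz inequality, since $E(\abs{W(g)}-b)_+^2\lesssim\delta^2$. Finally use $E[W(g)W(f)]=\scapro fg_{L^2}$ and multiply by $\eps$.
\end{proof}

\end{document}
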